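\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fz{{\mathfrak z}}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\tM{\widetilde M}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Closed magnetic geodesics and nilpotent symmetry]
{Closed magnetic geodesics at every energy for systems with nilpotent symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

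\thanks{{\it (2020) Mathematics Subject Classification}: 37J46, 53C22, 58E10, 22E25}

\thanks{{\it Key words and phrases}: Closed magnetic geodesics, Killing fields, Morse index, nilpotent Lie groups, Ma\~n\'e critical value.}

\begin{abstract}
Below the Ma\~n\'e critical value, the general theory gives closed magnetic geodesics only for almost every energy. We obtain them for {\em every} energy when the system has a suitable nilpotent group of symmetries. The orbits of the group may have any codimension, and we assume nothing on the curvature or on the size of the field. For instance, two commuting symmetries $X,Y$ of a closed manifold with $\sigma(X,Y)\neq0$, where $\sigma$ is the magnetic field, force a contractible closed magnetic geodesic on each level. The main step shows that the Morse index of contractible closed trajectories grows at least linearly with their period. This holds even on levels which contain trajectories without conjugate points. We give applications to actions of compact groups, to products with nilmanifolds and to solvmanifolds.
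\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold and let $\sigma$ be a closed 2-form on $M$. This paper is about the periodic solutions of
\begin{equation}\label{mageq}
\nabla_{\gamma'}\gamma'=F\gamma', \qquad \mbox{where } \ \sigma(u,v)=\la Fu,v\ra .
\end{equation}
The solutions are the {\em magnetic geodesics}, or {\em trajectories}, of $(g,\sigma)$. They model a charged particle in the static magnetic field $\sigma$, and their {\em energy} $k=\frac12|\gamma'|^2$ is constant.

The basic problem is to decide which energy levels carry a closed trajectory. For surfaces it is recorded as a question of Paternain in \cite[Section 2.4]{BM}. Some hypothesis is needed, since the horocycle flow of a closed hyperbolic surface is a magnetic flow without closed orbits \cite{He}. That example lies exactly at the Ma\~n\'e critical value $c$. For $0<k<c$, contractible closed trajectories exist on {\em almost every} level, by results of Contreras \cite{Co}, Merry \cite{Me}, and Asselle and Benedetti \cite{AB}. Their arguments miss a null set of energies, because the periods may become unbounded as the energy approaches a given value.

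Results for every energy are known in more special situations. They include exact fields on surfaces \cite{CMP}, low energies for symplectic fields \cite{GG,Us}, and levels of positive magnetic Ricci curvature \cite{BT,As}. Several homogeneous systems have been studied by direct computation \cite{CFP,EGM}. In particular, Ovando and Subils \cite{OS} used elliptic functions to find closed trajectories of all energies on the three-dimensional Heisenberg group, for the invariant fields without an invariant primitive.

Here we keep a group of symmetries but drop homogeneity, so that the flow need not be integrable in any sense. Recall that a Lie algebra $\fn$ is {\em metabelian} if $[\fn,\fn]$ is abelian. This holds for all nilpotent Lie algebras of step at most three, and for the standard filiform algebras of any step. We identify an element of $\fn$ with the vector field which it generates by left translations.

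\begin{main}\label{T1}
Let $N\neq\{e\}$ be a simply connected nilpotent Lie group with metabelian Lie algebra $\fn$, let $\Lambda\subset N$ be a lattice, and let $B$ be a closed connected manifold. On $M=(\Lambda\backslash N)\times B$ take any metric $g$ and any closed 2-form $\sigma$ whose lifts to $N\times B$ are $N$-invariant.
\begin{enumerate}[(i)]
\item If $\sigma(X,Z)\neq0$ for some $X\in\fn$ and some central $Z\in\fn$, then there is a contractible closed magnetic geodesic of energy $k$ for every $k>0$.
\item If $B$ does not fibre over the circle, then, with no condition on $\sigma$, there is a closed magnetic geodesic of energy $k$ for every $k>0$.
\end{enumerate}
\end{main}

The metric and the field need not be products, and their dependence on the point of $B$ is arbitrary. Condition (ii) holds, for instance, if $b_1(B)=0$ or $\chi(B)\neq0$. For compact groups no product structure on $M$ is required.

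\begin{main}\label{T2}
Let a non-trivial compact connected Lie group $K$ act effectively on a closed connected manifold $M$, preserving $g$ and $\sigma$. Every level $k>0$ carries a closed magnetic geodesic in each of the following cases:
\begin{enumerate}[(i)]
\item $K$ is not abelian, or $b_1(M)=0$;
\item $K$ is a torus and $\sigma$ does not vanish on its orbits;
\item $K$ is a torus acting freely and $M/K$ does not fibre over the circle.
\end{enumerate}
In case (ii) the closed magnetic geodesic can be taken contractible.
\end{main}

Case (i) of Theorem \ref{T2} is the classical argument which finds a relative equilibrium at an extremum of the momentum, and we include it for completeness. We do not settle the problem for all systems with a continuous symmetry. What is left is described in Remark \ref{open}.

In Section \ref{sec2} we recall the index form and write it on combinations of Killing fields.

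Section \ref{sec3} contains the main estimate, Theorem \ref{index}, which bounds the period of a contractible closed trajectory by its index. The strategy of passing to a limit by means of such a bound is due to Bahri and Taimanov \cite{BT} and Assenza \cite{As}, and in Floer theory to Ginzburg and G\"urel \cite{GG}. In those works every long segment of a trajectory has a large index. This fails in our setting, see Example \ref{heis}. The new point is that the term which can suppress conjugate points is a total derivative on the universal cover, so it has mean zero along each contractible closed trajectory.

In Section \ref{sec4} we look for closed trajectories among the orbits of a circle action. Section \ref{sec5} combines both constructions to prove the two theorems, and gives an application to solvmanifolds. The Appendix contains an elementary estimate for Hill's operator.

\section{The magnetic equation and its symmetries}\label{sec2}

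In this section we fix the notation and collect the tools. Let $\tM$ be the universal cover of $M$ and let $\Gamma$ be its deck group. We keep the letters $g$, $\sigma$ and $F$ for the lifts to $\tM$. The {\em Ma\~n\'e critical value} is
$$c=\inf_{d\theta=\sigma}\ \sup_{p\in\tM}\ \tfrac12|\theta_p|^2,$$
where $\theta$ runs over the primitives of $\sigma$ on $\tM$. We put $c=\infty$ if there is no bounded primitive, and in particular if $\sigma$ is not exact on $\tM$.

Let $\gamma$ be a magnetic geodesic and let $D$ be the covariant derivative along it. The linearization of \eqref{mageq} is $\mathcal JV=0$, where
$$\mathcal JV=-D^2V-R(V,\gamma')\gamma'+F\,DV+(\nabla_VF)\gamma'.$$
If $\gamma$ has period $T$, not necessarily minimal, its {\em index form} is
$$Q(V)=\int_0^T\la \mathcal JV,V\ra\,dt,$$
defined on smooth $T$-periodic vector fields along $\gamma$. This is the second variation, at fixed period, of the action of the locally defined Lagrangian $\frac12|v|^2-\theta(v)$, where $d\theta=\sigma$. We write $\ind(\gamma)$ for the largest dimension of a subspace on which $Q$ is negative definite.

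We shall use the following form of the almost everywhere existence theorem. The existence statement is due to \cite{Co,Me,AB}, and the bound on the index is established in \cite{As}.

\begin{thm}\label{ae}
Let $M$ be closed and $\sigma\neq0$. For almost every $k\in(0,c)$ there is a contractible closed magnetic geodesic $\gamma$ of energy $k$ with $\ind(\gamma)\leq1$.
\end{thm}

The bound in \cite{As} concerns the second variation with free period, of which $Q$ is a restriction. Any bound independent of $k$ would serve our purpose.

A vector field $X$ on $\tM$ is a {\em symmetry} if $L_Xg=0$ and $L_X\sigma=0$. It is complete, and its flow takes magnetic geodesics to magnetic geodesics. Hence $\mathcal J(X\circ\gamma)=0$. For two symmetries $X,Y$ and a vector $v\in T_p\tM$ set
\begin{equation}\label{W}
W_v(X,Y)=\sigma(X_p,Y_p)-\la[X,Y]_p,v\ra .
\end{equation}

\begin{lem}\label{const}
Let $X$ and $Y$ be symmetries.
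\begin{enumerate}[(i)]
\item $W_{\gamma'(t)}(X,Y)$ is constant along every magnetic geodesic $\gamma$ of $\tM$.
\item If $[X,Y]=0$, then $\sigma(X,Y)$ is constant on $\tM$. If this constant is not zero, then $c=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\iota_X\sigma$ is closed, so Cartan's formula gives
\begin{equation}\label{cartan}
d\big(\sigma(X,Y)\big)=L_Y\iota_X\sigma=-\iota_{[X,Y]}\sigma .
\end{equation}
Since $[X,Y]$ is a Killing field, \eqref{mageq} gives $\frac{d}{dt}\la[X,Y],\gamma'\ra=\sigma(\gamma',[X,Y])$. By \eqref{cartan}, this is also the derivative of $\sigma(X,Y)$ along $\gamma$. This proves (i), and the first claim of (ii) is immediate from \eqref{cartan}.

If $X$ and $Y$ commute, their flows applied to a point define a map $\RR^2\to\tM$. The norms of $X$ and $Y$ are constant along this map, and it pulls $\sigma$ back to $\sigma(X,Y)\,ds\wedge dt$. If $\sigma$ had a bounded primitive, Stokes' theorem on $[0,r]^2$ would give $|\sigma(X,Y)|\,r^2\leq Cr$ for all $r>0$.
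\end{proof}

The next identity is the usual one for combinations of Jacobi fields, with $W$ in the role of the Wronskian.

\begin{lem}\label{formula}
Let $\gamma$ be a $T$-periodic magnetic geodesic of $\tM$ and put $W=W_{\gamma'}$. Let $a:\RR/T\ZZ\to\fg$ be a smooth curve in a finite-dimensional space $\fg$ of symmetries, and let $V(t)=a(t)_{\gamma(t)}$. Then
\begin{equation}\label{Q}
Q(V)=\int_0^T\Big(\big|a'(t)_{\gamma(t)}\big|^2+W\big(a'(t),a(t)\big)\Big)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write $a=\sum a_iY_i$ in a basis of $\fg$ and put $J_i=Y_i\circ\gamma$. Since $\mathcal JJ_i=0$,
$$\mathcal JV=\sum_i\big(-a_i''J_i-2a_i'\,DJ_i+a_i'\,FJ_i\big).$$
We pair with $V$ and integrate the first term by parts. This yields
$$Q(V)=\int_0^T\Big(\Big|\sum_ia_i'J_i\Big|^2+\sum_{i,j}a_i'a_j\big(\la J_i,DJ_j\ra-\la DJ_i,J_j\ra+\sigma(J_i,J_j)\big)\Big)\,dt .$$
The Killing equation gives $\la J_i,DJ_j\ra=-\la\nabla_{Y_i}Y_j,\gamma'\ra$. So the coefficient of $a_i'a_j$ is $W(Y_i,Y_j)$.
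\end{proof}

\section{Periodic magnetic trajectories on the universal cover}\label{sec3}

The contractible closed trajectories of $M$ are the projections of the periodic trajectories of $\tM$. In this section we bound their periods, using the following structure.

\begin{defn}\label{pair}
Let $\fa\subset\fg$ be finite-dimensional vector spaces of symmetries of $\tM$. We call $(\fg,\fa)$ an {\em isotropic pair} if
\begin{enumerate}[(P1)]
\item $\fg$ and $\fa$ are $\Gamma$-invariant, and $\Gamma$ acts trivially on $\fg/\fa$;
\item $[A,A']=0$ and $\sigma(A,A')=0$ for all $A,A'\in\fa$.
\end{enumerate}
The pair is {\em regular} at the energy $k>0$ if for every $v\in T\tM$ of energy $k$ there are $X\in\fg$ and $A\in\fa$ with $W_v(A,X)\neq0$.
\end{defn}

The fields in $\fg$ need not descend to $M$, and they may be unbounded on $\tM$. Since $M$ is compact, regularity is an open condition on $k$.

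\begin{thm}\label{index}
Let $(\fg,\fa)$ be an isotropic pair which is regular at each energy of a compact interval $I\subset(0,\infty)$. There are $\eta>0$ and $T_0>0$ such that
$$\ind(\gamma)\ \geq\ \eta\,T-\dim\fa$$
for every magnetic geodesic $\gamma$ of $\tM$ with energy in $I$ and period $T\geq T_0$.
\end{thm}

\begin{proof}
{\em Step 1: uniform bounds.} By a partition of unity on $M$, we choose inner products on $\fg$ which depend smoothly and $\Gamma$-equivariantly on $p\in\tM$. Denote their norms by $\|\cdot\|_p$. After multiplying them by a constant, we may assume that
\begin{equation}\label{ev}
|Y_p|\leq\|Y\|_p\qquad\mbox{for all } Y\in\fg,\ p\in\tM .
\end{equation}
We use the same symbol for the dual norm on $\fa^*$.

Let $X_1,\dots,X_m\in\fg$ project to a basis of $\fg/\fa$. By (P1), each affine space $X_i+\fa$ is $\Gamma$-invariant. Another partition of unity gives smooth $\Gamma$-equivariant maps
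$$\widehat X_i:\tM\longrightarrow X_i+\fa .$$
Their differentials take values in $\fa$. For $v\in T_p\tM$ define $\lambda_{i,v}\in\fa^*$ by $\lambda_{i,v}(A)=W_v(A,X_i)$. By (P2), the form $W_v$ vanishes on $\fa\times\fa$. So $\lambda_{i,v}$ does not change if $X_i$ is replaced by another element of $X_i+\fa$, and it depends equivariantly on $v$.

Consequently the continuous functions
$$\|\widehat X_i(p)\|_p,\qquad \|d\widehat X_i(v)\|_p,\qquad \|\lambda_{i,v}\|_p$$
descend to $TM$. They are therefore bounded on the set of vectors with energy in $I$. By regularity and compactness there is $\delta>0$ such that, on the same set,
\begin{equation}\label{lower}
\sum_{i=1}^m\|\lambda_{i,v}\|_p^2\geq 2m\delta .
\end{equation}

\smallskip

{\em Step 2: a potential with positive mean.} Let $\gamma$ be as in the statement, and write $\|\cdot\|_t$ for $\|\cdot\|_{\gamma(t)}$. By Lemma \ref{const}, the form $W=W_{\gamma'(t)}$ and the functionals $\lambda_{i,\gamma'(t)}$ do not depend on $t$. Only their norms do. By \eqref{lower} we can fix $i$ such that $\lambda=\lambda_{i,\gamma'}$ satisfies
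$$\int_0^T\|\lambda\|_t^2\,dt\geq2\delta T.$$
Put $x(t)=\widehat X_i(\gamma(t))$ and
$$q(t)=\tfrac12\|\lambda\|_t^2+\lambda\big(x'(t)\big).$$
The last term is the derivative of $\lambda(x(t)-X_i)$. This function is $T$-periodic, because $\gamma$ is periodic in $\tM$. Together with Step 1, this gives
\begin{equation}\label{mean}
\int_0^Tq\,dt\geq\delta T,\qquad |q(t)|\leq C,\qquad 2\|x(t)\|_t^2\leq C,
\end{equation}
where $C$ does not depend on $\gamma$.

\smallskip

{\em Step 3: test fields.} Let $e(t)\in\fa$ be the vector dual to $\lambda$ for the inner product at $\gamma(t)$. Thus $\lambda(e(t))=\|e(t)\|_t^2=\|\lambda\|_t^2$. Let $f$ be a smooth $T$-periodic function such that
\begin{equation}\label{constraint}
\int_0^Tf\,\big(\tfrac12e+x'\big)\,dt=0\quad\mbox{in }\fa .
\end{equation}
Define
$$u=-\tfrac12fe,\qquad \zeta(t)=\int_0^t(u-fx')\,ds,\qquad a=fx+\zeta .$$
The curves $u$ and $\zeta$ lie in $\fa$, and $\zeta$ is periodic by \eqref{constraint}. Hence $V_f(t)=a(t)_{\gamma(t)}$ is a periodic vector field along $\gamma$, and it depends linearly on $f$.

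We have $a'=f'x+u$. Since $W(\fa,\fa)=0$, and $W(A,x(t))=\lambda(A)$ for $A\in\fa$,
$$W(a',a)=W(f'x+u,\,fx+\zeta)=f\lambda(u)-f'\lambda(\zeta).$$
As $\lambda$ is constant, we may integrate the last term by parts. Using $\zeta'=u-fx'$ we get
\begin{align*}
\int_0^TW(a',a)\,dt&=\int_0^T\big(2f\lambda(u)-f^2\lambda(x')\big)\,dt\\
&=-\int_0^T\big(\|\lambda\|_t^2+\lambda(x')\big)f^2\,dt .
\end{align*}
On the other hand, \eqref{ev} and \eqref{mean} give
$$\big|a'(t)_{\gamma(t)}\big|^2\leq2\|x\|_t^2\,f'^2+2\|u\|_t^2\leq Cf'^2+\tfrac12\|\lambda\|_t^2\,f^2 .$$
Substituting in \eqref{Q}, we arrive at
\begin{equation}\label{hill}
Q(V_f)\leq\int_0^T\big(Cf'^2-qf^2\big)\,dt .
\end{equation}

\smallskip

{\em Step 4: counting.} By \eqref{mean}, Lemma \ref{app} in the Appendix applies. It gives $\eta$ and $T_0$, depending only on $C$ and $\delta$, such that for $T\geq T_0$ the right side of \eqref{hill} is negative definite on a space of dimension at least $\eta T$. Equation \eqref{constraint} imposes at most $\dim\fa$ linear conditions on this space. On the remaining subspace we have $Q(V_f)<0$ whenever $f\neq0$. In particular $f\mapsto V_f$ is injective there, and the estimate follows.
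\end{proof}

\begin{thm}\label{criterion}
Let $0<k<c$. If some isotropic pair is regular at $k$, then $M$ has a contractible closed magnetic geodesic of energy $k$.
\end{thm}

\begin{proof}
Note that $\sigma\neq0$, since $c>0$. Choose a compact interval $I\subset(0,c)$ which contains $k$ in its interior and on which the pair is regular. Theorem \ref{ae} gives contractible closed magnetic geodesics $\gamma_n$ with energies $k_n\in I$, $k_n\to k$, and $\ind(\gamma_n)\leq1$. They lift to periodic trajectories of $\tM$ with the same periods $T_n$ and the same indices. By Theorem \ref{index}, the sequence $T_n$ is bounded.

It is also bounded away from zero, because the magnetic flow has no rest points on the compact set of vectors with energy in $I$. After passing to a subsequence, $T_n\to T>0$ and $\gamma_n'(0)\to v$ in $TM$. The trajectory of $v$ has energy $k$ and period $T$. It is contractible, as it is a uniform limit of contractible loops.
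\end{proof}

\begin{cor}\label{all}
Let $(\fg,\fa)$ be an isotropic pair. Suppose that $[X,A]=0$ and $\sigma(X,A)\neq0$ for some $X\in\fg$ and $A\in\fa$. Then there is a contractible closed magnetic geodesic of energy $k$ for every $k>0$.
\end{cor}

\begin{proof}
By Lemma \ref{const} we have $c=\infty$, and $W_v(A,X)=\sigma(A,X)$ is a non-zero constant. So the pair is regular at every energy.
\end{proof}

\section{Closed magnetic trajectories along circle actions}\label{sec4}

When $\sigma$ does not pair the symmetries, we look for closed trajectories among their orbits. The results of this section are standard facts on relative equilibria. Let $Z$ be a vector field on $M$, not identically zero, which generates a circle action preserving $g$ and $\sigma$. For $k>0$ consider the closed 1-form
$$\alpha_k=\sqrt{2k}\;d|Z|+\iota_Z\sigma\qquad\mbox{on the set }\{Z\neq0\}.$$

\begin{lem}\label{releq}
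If $\alpha_k$ vanishes at $p$, then the orbit of $Z$ through $p$, run at speed $\sqrt{2k}$, is a closed magnetic geodesic.
\end{lem}

\begin{proof}
The function $|Z|$ and the form $\alpha_k$ are invariant under the action. So the curve has velocity $rZ$, with the constant $r=\sqrt{2k}/|Z_p|$, and $\alpha_k$ vanishes at all its points. The Killing equation gives $\la\nabla_ZZ,\cdot\,\ra=-|Z|\,d|Z|$. Hence \eqref{mageq} becomes $-r^2|Z|\,d|Z|=r\,\iota_Z\sigma$, which is the equation $\alpha_k=0$.
\end{proof}

\begin{prop}\label{exact}
If $\iota_Z\sigma$ is exact, then every level $k>0$ carries a closed magnetic geodesic.
\end{prop}

\begin{proof}
Write $\iota_Z\sigma=dh$, and let $p$ be a maximum point of $\sqrt{2k}\,|Z|+h$. Suppose that $Z_p=0$. Then $dh_p=0$, while $(\nabla Z)_p\neq0$ because $Z$ is a non-trivial Killing field. So $|Z|$ grows linearly in some direction at $p$, and $p$ is not a maximum. Thus $Z_p\neq0$, and $\alpha_k$ vanishes at $p$.
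\end{proof}

\begin{prop}\label{base}
Let $\pi:M\to B$ be a submersion onto a closed connected manifold which does not fibre over the circle. If $|Z|$ and $\iota_Z\sigma$ are pulled back from $B$, and $Z$ has no zeros, then every level $k>0$ carries a closed magnetic geodesic.
\end{prop}

\begin{proof}
The form $\alpha_k$ is the pullback of a closed 1-form on $B$. By Tischler's theorem \cite{Ti}, a closed manifold with a nowhere vanishing closed 1-form fibres over the circle. So $\alpha_k$ has a zero, and Lemma \ref{releq} applies.
\end{proof}

\section{The proofs of Theorems 1 and 2}\label{sec5}

We begin with the isotropic pairs which come from a nilpotent group. Let $M=(\Lambda\backslash N)\times B$, $g$ and $\sigma$ be as in Theorem \ref{T1}, but for the moment let $\fn$ be any nilpotent Lie algebra. Then $\tM=N\times\widetilde B$, and $\fn$ is a space of symmetries of $\tM$. The group $\Gamma=\Lambda\times\pi_1(B)$ acts on $\fn$ through the adjoint action of $\Lambda$. In particular it preserves every ideal.

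\begin{prop}\label{ideal}
Suppose that $\sigma(\fb,\fb)\neq0$ for some abelian ideal $\fb\subset\fn$. Then there is a contractible closed magnetic geodesic of energy $k$ for every $k>0$.
\end{prop}

\begin{proof}
By Lemma \ref{const}, $\sigma$ defines a constant skew-symmetric form on $\fb$. By Engel's theorem there are ideals $0=\fb_0\subset\fb_1\subset\dots\subset\fb_r=\fb$ of $\fn$ with $\dim\fb_j=j$ and $[\fn,\fb_j]\subset\fb_{j-1}$. Let $j$ be the first index with $\sigma(\fb_j,\fb_j)\neq0$. Then $(\fb_j,\fb_{j-1})$ is an isotropic pair. Since $\fb_{j-1}$ has codimension one in $\fb_j$, we have $\sigma(\fb_j,\fb_{j-1})\neq0$. Now apply Corollary \ref{all}.
\end{proof}

\subsection{The proofs and examples}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\fz$ be the center of $\fn$. Since $\fn$ is metabelian, $\fb=[\fn,\fn]+\fz$ is an abelian ideal.

(i) If $\sigma(\fb,\fb)\neq0$, use Proposition \ref{ideal}. Otherwise $(\fn,\fb)$ is an isotropic pair, because $N$ acts trivially on $\fn/\fb$. The given fields satisfy $Z\in\fb$, $[X,Z]=0$ and $\sigma(X,Z)\neq0$, so Corollary \ref{all} applies.

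(ii) By (i), we may assume that $\sigma(\fn,\fz)=0$. A lattice of $N$ meets the center of $N$ in a lattice \cite[Chapter II]{Ra}. So some $Z\in\fz$, $Z\neq0$, generates a circle action on $M$, and this field has no zeros. On $N\times B$, the function $|Z|$ and the form $\iota_Z\sigma$ are $N$-invariant, and $\iota_Z\sigma$ vanishes on the orbits of $N$. Hence both are pulled back from $B$, and Proposition \ref{base} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) If $K$ is not abelian, its commutator subgroup contains a circle. The generator $Z$ of this circle is a sum of brackets of symmetries of $M$, so $\iota_Z\sigma$ is exact by \eqref{cartan}. If $b_1(M)=0$, then $\iota_Z\sigma$ is exact for the generator of any circle in $K$. In both cases Proposition \ref{exact} applies.

(ii) Take $X,A$ in the Lie algebra of $K$ with $\sigma(X,A)\neq0$. Their lifts to $\tM$ commute and are $\Gamma$-invariant. Apply Corollary \ref{all} to $\fg=\RR X+\RR A$ and $\fa=\RR A$.

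(iii) By (ii), we may assume that $\sigma$ vanishes on the orbits. Let $Z$ generate a circle in $K$. Then $|Z|$ and $\iota_Z\sigma$ are pulled back from $M/K$, and Proposition \ref{base} applies.
\end{proof}

The following example shows that Theorem \ref{index} is a statement about closed trajectories of $\tM$, with no analogue for long segments. In particular it cannot be derived from a curvature bound of Bonnet--Myers type.

\begin{example}\label{heis}
On the Heisenberg group take the left-invariant data
$$g=dx^2+dy^2+(dz-x\,dy)^2,\qquad \sigma=dx\wedge(dz-x\,dy).$$
Theorem \ref{T1}(i) applies with $Z=\partial_z$ and $B$ a point. Its conclusion in this case was obtained in \cite{OS}.

A primitive of $\sigma$ is $x\,dz-\frac12x^2dy$, and the line $t\mapsto(0,-st,0)$ is a trajectory of energy $s^2/2$. We expand the Lagrangian along this line. For a compactly supported variation $(\xi_1,\xi_2,\xi_3)$ of the coordinates, the second variation is
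$$\int\Big(\xi_1'^2+\xi_2'^2+\big(\xi_3'+(s-1)\xi_1\big)^2+(s-1)\xi_1^2\Big)\,dt .$$
This is positive for $s\geq1$. So each level $k\geq\frac12$ contains a complete trajectory without conjugate points.
\end{example}

\begin{example}
Let $B$ be any closed connected manifold. On $T^2\times B$ take a metric and a magnetic field which are invariant under the translations of $T^2$, and suppose that the flux through $T^2$ is not zero. By Theorem \ref{T2}(ii), all positive levels carry contractible closed trajectories. No symmetry is required in the remaining $\dim B$ variables.
\end{example}

Theorem \ref{criterion} also applies when the critical value is finite and the symmetries grow exponentially. Then the second term in \eqref{W} provides the regularity. The next result covers the group $\mathrm{Sol}$ with any left-invariant metric; one such system was analysed in \cite{CFP}.

\begin{cor}
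Let $G$ be a simply connected Lie group with a cocompact lattice. Suppose that $\fa=[\fg,\fg]$ is abelian and $[\fg,\fa]=\fa$, where $\fg$ is the Lie algebra of $G$. Let $g$ be a left-invariant metric and let $\sigma=d\theta$, with $\theta$ left-invariant. Then $G$ has a periodic magnetic geodesic of energy $k$ for every $0<k<c$.
\end{cor}

\begin{proof}
We regard $\fg$ as the algebra of right-invariant vector fields. These preserve $\theta$, so $\sigma(X,Y)=\theta([X,Y])$ for $X,Y\in\fg$. Hence $(\fg,\fa)$ is an isotropic pair, and
$$W_v(A,X)=\big(\theta-\la v,\cdot\,\ra\big)([A,X]).$$
Suppose that the pair is not regular at $k$. By homogeneity, regularity fails at a vector $v$ based at the identity. Let $\theta'$ be the left-invariant 1-form dual to $v$. Then $\theta-\theta'$ vanishes at the identity on $[\fg,\fa]=[\fg,\fg]$, so it is closed. Thus $\theta'$ is a primitive of $\sigma$ with $\frac12|\theta'|^2=k$, and $c\leq k$. The pair is therefore regular at all $k<c$, and Theorem \ref{criterion} applies to a compact quotient of $G$.
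\end{proof}

\begin{rem}\label{open}
Suppose that a system with a non-trivial compact connected group $K$ of symmetries has a level without closed trajectories. Our results show that $K$ is a torus, that $\sigma$ vanishes on its orbits, and that $\iota_Z\sigma$ is not exact for the generator $Z$ of any circle in $K$. If the action is free, then $M/K$ fibres over the circle. We do not know whether this situation can occur. We also do not know whether Theorem \ref{T1} holds, for arbitrary $B$, when $\fn$ is not metabelian. Proposition \ref{ideal} gives a partial answer to the second question.
\end{rem}

\section{Appendix}

We prove the estimate used in the last step of the proof of Theorem \ref{index}.

\begin{lem}\label{app}
Given $C,\delta>0$, there are $\eta,T_0>0$ with the following property. Let $T\geq T_0$, and let $q$ be a continuous $T$-periodic function with $|q|\leq C$ and $\int_0^Tq\,dt\geq\delta T$. Then the form
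$$H(f)=\int_0^T\big(Cf'^2-qf^2\big)\,dt$$
is negative definite on a space of smooth $T$-periodic functions of dimension at least $\eta T$.
\end{lem}

\begin{proof}
By dilating a bump function, choose $T_0$ and a smooth function $f_0$ supported in $(0,T_0)$ such that
$$\int f_0^2\,dt=1,\qquad C\int f_0'^2\,dt\leq\delta/2 .$$
For $s\in\RR/T\ZZ$, let $f_s$ be the translate of $f_0$ by $s$, regarded as a function on $\RR/T\ZZ$. By Fubini's theorem,
$$\int_0^TH(f_s)\,ds\leq\frac{\delta T}2-\int_0^Tq\,dt\leq-\frac{\delta T}2 .$$
Since $H(f_s)\geq-C$, the set $S=\{s: H(f_s)<0\}$ has measure at least $\delta T/(2C)$.

Take a maximal subset $\{s_1,\dots,s_n\}$ of $S$ whose points are at mutual distance at least $T_0$. The arcs of length $2T_0$ centred at these points cover $S$, so $n\geq\delta T/(4CT_0)$. The functions $f_{s_1},\dots,f_{s_n}$ have disjoint supports. Hence $H$ is negative definite on their span.
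\end{proof}

\end{document}
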